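\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\sr}{\mathcal{SR}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\OO}{\Omega}
\newcommand{\ui}{\imath}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf On the quasi-openness of slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the Quasi-open Mapping Theorem of Ghiloni and Perotti for quaternionic slice regular functions, on slice domains and on product domains. The proof rests on one application of Rouch\'e's theorem in a disc of the complex plane. It uses neither the Jacobian nor any result of differential topology. The holomorphic functions to which Rouch\'e's theorem is applied also compute the Jacobian determinant. With the same tools we recover, in a few lines each, the facts that a slice regular function is orientation-preserving and that its singular set equals its branch set, as well as the classification of its wings.
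\end{abstract}


\section{Introduction}

A non-constant holomorphic function $h$ on a domain of $\cc$ is an open map. The usual explanation is that an isolated zero of $h-c$ survives a small change of the constant $c$, by Rouch\'e's theorem. The aim of this paper is to show that the same explanation accounts for the more delicate openness properties of slice regular functions.

These functions were introduced by Gentili and Struppa \cite{GeStr} as a quaternionic analogue of holomorphic functions that includes the polynomials $\sum_nx^na_n$. We define them by means of stem functions, following \cite{GP11}.

Let $\s_\hh:=\{J\in\hh:\re(J)=0,\ |J|=1\}$ be the sphere of imaginary units of the quaternions $\hh$, and let $\cc_J:=\rr+J\rr$ for $J\in\s_\hh$. For $z=\alpha+i\beta\in\cc$ and $E\subset\cc$, put
\[
\s_z:=\alpha+\s_\hh\beta,\qquad \OO_E:=\bigcup_{z\in E}\s_z .
\]
Fix a non-empty open set $D\subset\cc$, symmetric with respect to $\rr$, such that $\OO:=\OO_D$ is connected. Either $D$ is connected and meets $\rr$, and $\OO$ is called a \emph{slice domain}; or $D$ consists of a domain $D^+$ of the upper half-plane and of its mirror image, and $\OO$ is called a \emph{product domain}. A function $f:\OO\to\hh$ is \emph{slice regular}, in symbols $f\in\sr(\OO)$, if
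\begin{equation}\label{eq:def}
f(\alpha+J\beta)=F_1(z)+JF_2(z)\qquad(z=\alpha+i\beta\in D,\ J\in\s_\hh)
\end{equation}
for a holomorphic map $F=F_1+\ui F_2:D\to\hh\otimes_\rr\cc\simeq\cc^4$ with $F_1(\overline z)=F_1(z)$ and $F_2(\overline z)=-F_2(z)$. The map $F$ is the \emph{stem function} of $f$. If it is locally constant, then $f$ is called \emph{slice-constant} and we write $f\in\SC(\OO)$.

A function $f\in\sr(\OO)\setminus\SC(\OO)$ need not be open. It can be constant on some $2$-spheres $\s_z$, whose union is the \emph{degenerate set} $D_f$. On a product domain it can also be constant on non-compact surfaces called \emph{wings}, whose union is denoted by $W_f$. Open mapping theorems away from such exceptional sets were derived from minimum modulus principles in \cite{GeSto1,GeSto2} for slice domains and in \cite{Al1} for product domains; see also \cite{GPS1}. Ghiloni and Perotti then proved the Quasi-open Mapping Theorem \cite[Theorem~6.5]{GP}: $f$ is quasi-open on all of $\OO$, it is open outside $W_f$ and the closure of $D_f$, and its image is open when there are no wings.

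Their proof shows that the Jacobian determinant of $f$ is non-negative and that its zero set has dimension less than four, and then invokes results of Titus and Young \cite{TY}. To pass from quasi-openness to openness it uses a description of the fibers, which relies on earlier structure theorems for zero sets, on the Big Picard Theorem and on a classification of the wings. The later local version \cite{Pe} also goes through \cite{TY}, and the octonionic version \cite{GPS2} is likewise preceded by a study of the Jacobian and of the singular set.

We prove the full theorem (Theorem~\ref{thm:open}) without any of these ingredients. The function $f$ takes the value $c$ on $\s_z$ exactly when a certain holomorphic function $Q_c$ vanishes at $z$, and the part of $\s_z$ where it does so is connected. If $Q_c\equiv0$, then the fiber $f^{-1}(c)$ is connected and non-compact, so quasi-openness requires nothing at $c$. If $Q_c\not\equiv0$, then Rouch\'e's theorem provides preimages of the values close to $c$, and compactness puts them where they are needed.

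The functions $Q_c$ are well known: they are the stem functions of the normal functions $N(f-c)$. Their relation with the values of $f$ is contained in \cite[Theorem~17]{GP11}. We use it in the form given by Mongodi \cite{Mo}, who deduced theorems of Rouch\'e and Hurwitz type from it; see also \cite{BW}. The arguments closest to ours are those of \cite[Theorem~3.9]{GSS} and \cite[Proposition~6.10]{GP}, where Hurwitz's theorem is applied to normal functions in order to count preimages near a singular point outside the exceptional sets. Wang \cite{Wa} proved, without a general minimum modulus principle, that in an octonionic slice domain the open sets of the form $\OO_E$ have open images. What we add is that counting zeros works for any neighborhood of $\s_z\cap f^{-1}(c)$, with no distinction between real, isolated and spherical zeros, and that the two connectedness properties above then give the whole theorem.

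The paper is organized as follows. Section~\ref{sec:prel} introduces the functions $Q_c$, Section~\ref{sec:fibers} treats the case $Q_c\equiv0$, and Section~\ref{sec:open} completes the proof of the Quasi-open Mapping Theorem. The last two sections are not needed for that proof. They apply the same tools to other principal results of \cite{GP}: the sign of the Jacobian and the equality of the singular and branch sets (Section~\ref{sec:jac}), and the possible families of wings (Section~\ref{sec:wings}). No result on slice regular functions is assumed anywhere.


\section{Preliminaries}\label{sec:prel}

\begin{notation}
Throughout, $f\in\sr(\OO)$ has stem function $F=F_1+\ui F_2$, and $z=\alpha+i\beta$. We write $\langle\,,\rangle$ for the Euclidean scalar product of $\hh\simeq\rr^4$ and $\Cl$ for the closure in $\OO$.
\end{notation}

By \eqref{eq:def}, $f$ is smooth on $\OO\setminus\rr$. Since $F_2=0$ on $D\cap\rr$, the Taylor coefficients $a_n$ of $F$ at a real point $t$ belong to $\hh$. Hence, near $t$,
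\begin{equation}\label{eq:series}
F(z)=\sum_{n\ge0}(z-t)^na_n,\qquad f(x)=\sum_{n\ge0}(x-t)^na_n .
\end{equation}
In particular $f$ is of class $C^1$ on $\OO$. The degenerate set $D_f$ is the union of the spheres $\s_z$ with $z\in D\setminus\rr$ and $F_2(z)=0$. It is closed in $\OO\setminus\rr$.

Let $Q$ be the sum of the squares of the four complex coordinates of $\hh\otimes_\rr\cc$, that is,
\[
Q(a+\ui b)=|a|^2-|b|^2+2i\langle a,b\rangle\qquad(a,b\in\hh).
\]
If $b\neq0$, then $ab^{-1}$ has norm $|a|/|b|$ and real part $\langle a,b\rangle/|b|^2$. Therefore
\begin{equation}\label{eq:unit}
-ab^{-1}\in\s_\hh\iff Q(a+\ui b)=0 .
\end{equation}
For $c\in\hh$, define the holomorphic function $Q_c:D\to\cc$ and the set $C_f$ by
\[
Q_c(z):=Q(F(z)-c),\qquad C_f:=\{c\in\hh:Q_c\equiv0\}.
\]
The set $C_f$ is closed, because $Q_c(z)$ is continuous in $(c,z)$. As $Q_c(\overline z)=\overline{Q_c(z)}$, for $c\notin C_f$ all the zeros of $Q_c$ are isolated, on both kinds of domain.

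\begin{lemma}\label{lem:sphere}
Let $z\in D$ and $c\in\hh$. The set $\s_z\cap f^{-1}(c)$ is non-empty if and only if $Q_c(z)=0$. In that case it is connected: it is the whole $\s_z$ if $\s_z\subset D_f$, and a single point otherwise.
\end{lemma}

\begin{proof}
If $F_2(z)=0$, then $f\equiv F_1(z)$ on $\s_z$ and $Q_c(z)=|F_1(z)-c|^2$; moreover $\s_z$ is a real point or lies in $D_f$. If $F_2(z)\ne0$, then the equation $F_1(z)+JF_2(z)=c$ has the unique solution $J=(c-F_1(z))F_2(z)^{-1}$ in $\hh$. By \eqref{eq:unit}, this solution lies in $\s_\hh$ if and only if $Q_c(z)=0$.
\end{proof}


\section{The fibers containing a wing}\label{sec:fibers}

Let $f$ be non-constant. If $\OO$ is a product domain, a \emph{wing} of $f$ of value $c$ is a subset of $f^{-1}(c)$ of the form
\[
W_{f,c}=\{\alpha+\phi(z)\beta:z\in D^+\},
\]
where $\phi:D^+\to\s_\hh$ is holomorphic, i.e.\ smooth with $\partial_\beta\phi=\phi\,\partial_\alpha\phi$. If $\OO$ is a slice domain, there are no wings by definition. The next result is essentially \cite[Proposition~5.2]{GP}. In the proof, a division by a power of $z-z_0$ replaces the Big Picard Theorem.

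\begin{proposition}\label{pro:wing}
Let $f$ be non-constant and let $c\in C_f$. Then $\OO$ is a product domain, $f$ has a unique wing $W_{f,c}$ of value $c$, and $f^{-1}(c)=D_f\cup W_{f,c}$. This fiber is connected and non-compact.
\end{proposition}

\begin{proof}
Since $f$ is non-constant, the zeros of $F-c$ are isolated. Since $|F_1-c|=|F_2|$, they coincide with the zeros of $F_2$. But $F_2$ vanishes on $D\cap\rr$, so $D\cap\rr=\emptyset$.

Away from these zeros put $\phi:=(c-F_1)F_2^{-1}$. Near any $z_0\in D^+$ write $F-c=(z-z_0)^kG$, with $k\ge0$, $G=G_1+\ui G_2$ holomorphic and $G(z_0)\neq0$. Then $Q(G)\equiv0$, so $|G_1|=|G_2|\neq0$ near $z_0$. By \eqref{eq:unit}, $\psi:=-G_1G_2^{-1}$ is a smooth $\s_\hh$-valued map there. Writing $(z-z_0)^k=s+it$ with $s,t$ real, we get
\[
F_1-c+\psi F_2=(s+t\psi)(G_1+\psi G_2)=0 .
\]
Thus $\psi$ extends $\phi$ across $z_0$. Apply $\partial_\alpha+\psi\,\partial_\beta$ to the identity $G_1+\psi G_2=0$. The derivatives of $G$ cancel by the Cauchy--Riemann equations, leaving $(\partial_\alpha\psi+\psi\,\partial_\beta\psi)G_2=0$. Hence $\phi$ extends to a holomorphic map $D^+\to\s_\hh$, which defines a wing of value $c$.

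By Lemma~\ref{lem:sphere} and continuity, this wing is unique and $f^{-1}(c)=D_f\cup W_{f,c}$. The wing is connected and meets each sphere of $D_f$, so the fiber is connected. The fiber is not compact, because $x\mapsto\re(x)+i|\im(x)|$ maps it onto $D^+$.
\end{proof}

Conversely, the value of a wing belongs to $C_f$ by Lemma~\ref{lem:sphere}. For non-constant $f$ we thus have
\begin{equation}\label{eq:W}
D_f\cup W_f=D_f\cup f^{-1}(C_f),\qquad\text{and}\qquad W_f=\emptyset\iff C_f=\emptyset .
\end{equation}


\section{Quasi-openness}\label{sec:open}

The function $f$ is \emph{quasi-open} if $c$ is an interior point of $f(U)$ whenever $c\in f(\OO)$ and $U$ is an open subset of $\OO$ containing a compact connected component of $f^{-1}(c)$.

\begin{lemma}\label{lem:rouche}
Let $c\notin C_f$, let $z$ be a zero of $Q_c$ of order $m\geq1$, and let $U$ be an open subset of $\OO$ containing $\s_z\cap f^{-1}(c)$. For every small enough closed disc $E$ centered at $z$, there is an open ball $B$ centered at $c$ such that, for each $c'\in B$:
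\begin{itemize}
\item[(a)] $Q_{c'}$ has exactly $m$ zeros in $E$, counted with multiplicity;
\item[(b)] $\OO_E\cap f^{-1}(c')\subset U$.
\end{itemize}
In particular, $B\subset f(U)$.
\end{lemma}

\begin{proof}
Take $E\subset D$ containing no zero of $Q_c$ other than $z$. For $c'$ close to $c$ we have $|Q_{c'}-Q_c|<|Q_c|$ on $\partial E$, and Rouch\'e's theorem gives (a). By Lemma~\ref{lem:sphere}, $\OO_E\cap f^{-1}(c)=\s_z\cap f^{-1}(c)\subset U$. So the compact set $f(\OO_E\setminus U)$ misses $c$, and hence a ball around $c$. This is (b). Finally, for $c'\in B$ the set in (b) is non-empty, by (a) and Lemma~\ref{lem:sphere}.
\end{proof}

We can now prove the Quasi-open Mapping Theorem.

\begin{theorem}\label{thm:open}
Let $f\in\sr(\OO)\setminus\SC(\OO)$. Then:
\begin{enumerate}
\item $f$ is quasi-open.
\item On a slice domain, the image $f(\OO)$ is open in $\hh$ and $f|_{\OO\setminus\Cl(D_f)}$ is an open map.
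\item On a product domain, $f|_{\OO\setminus(D_f\cup W_f)}$ is an open map, and $f(\OO)$ is open in $\hh$ provided $W_f=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be a compact component of $f^{-1}(c)$ and let $U\supset K$ be open. By Proposition~\ref{pro:wing}, $c\notin C_f$. Choose $z$ such that $\s_z$ meets $K$. By Lemma~\ref{lem:sphere}, $Q_c(z)=0$ and the set $\s_z\cap f^{-1}(c)$ is connected, hence contained in $K\subset U$. By Lemma~\ref{lem:rouche}, $c$ is interior to $f(U)$. This proves {\it 1}.

We prove {\it 2} and {\it 3} together, recalling that $W_f=\emptyset$ on a slice domain and $\Cl(D_f)=D_f$ on a product domain. By \eqref{eq:W}, in both cases the domain of the restriction is the open set
\[
\OO':=\OO\setminus\big(\Cl(D_f)\cup f^{-1}(C_f)\big).
\]
Let $U\subset\OO'$ be open, let $y\in U\cap\s_z$ and let $c:=f(y)$. Then $c\notin C_f$ and, by Lemma~\ref{lem:sphere}, $\s_z\cap f^{-1}(c)=\{y\}\subset U$. By Lemma~\ref{lem:rouche}, $c$ is interior to $f(U)$; so $f(U)$ is open in $\hh$. If $W_f=\emptyset$, then $C_f=\emptyset$, and Lemma~\ref{lem:rouche} applies with $U=\OO$ to every $c\in f(\OO)$. So $f(\OO)$ is open.
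\end{proof}

\begin{remark}
The Maximum Modulus Principle on product domains is deduced from this theorem in \cite[Theorem~6.7]{GP}. It also has a direct proof, in essence that of \cite[Theorem~5.1]{GPS1}. Let $U$ be a relatively compact open subset of $\OO$, and suppose that the maximum of $|f|$ on $\Cl(U)$ is attained at a point of $U$ lying on the half-slice $L=\{\alpha+I\beta:z\in D^+\}$. Identify $\hh$ with $\cc^2$ through left multiplication by $I$. Then $f|_L$ is holomorphic and its norm has a local maximum, so $f|_L$ is constant. Being connected, closed in $\OO$ and non-compact, $L$ meets $\partial U$. Hence the maximum is attained on $\partial U$ as well.
\end{remark}


\section{The Jacobian and the singular set}\label{sec:jac}

Let $J_f(y)$ be the Jacobian matrix of $f$ at $y$, and let $\pi_I$ be the orthogonal projection of $\hh$ onto $\cc_I$. The next statement contains \cite[Theorems~3.4 and~4.1]{GP}, and it also expresses the determinant in terms of $Q_c$.

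\begin{theorem}\label{thm:jac}
Every $f\in\sr(\OO)$ is orientation-preserving, i.e.\ $\det(J_f)\geq0$. More precisely, let $y=\alpha+I\beta\in\OO$, let $c:=f(y)$ and let $a:=\partial_\alpha F_1(z)+I\partial_\alpha F_2(z)$ be the slice derivative of $f$ at $y$.
\begin{enumerate}
\item If $y\notin\rr$ and $b:=F_2(z)/\beta$ is the spherical derivative of $f$ at $y$, then $J_f(y)$ has even rank and
\[
\det(J_f(y))=|\pi_I(a\overline b)|^2=\frac{|Q_c'(z)|^2}{4\beta^2}.
\]
\item If $y\in\rr$, then $J_f(y)$ has rank $0$ or $4$, $\det(J_f(y))=|a|^4$, and $Q_c(\zeta)=|a|^2(\zeta-y)^2+O(|\zeta-y|^3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Right multiplication by a quaternion $q$ has determinant $|q|^4$. So {\it 2} follows from \eqref{eq:series} with $t=y$, $a_0=c$ and $a_1=a$.

Let $y\notin\rr$. The Cauchy--Riemann equations give $df_y(u)=ua$ for $u\in\cc_I$. On $\s_z$ we have $f(x)=c+(x-y)b$, so $df_y(v)=vb$ for $v\in T_y\s_z=\cc_I^\perp$. If $b=0$, the rank is $0$ or $2$ and the determinant is $0$. If $b\ne0$, the map $h\mapsto df_y(h)b^{-1}$ is the identity on $\cc_I^\perp$, and on $\hh/\cc_I^\perp\simeq\cc_I$ it induces multiplication by $\lambda:=\pi_I(ab^{-1})$. Hence the rank is $2$ or $4$, and $\det(J_f(y))=|b|^4|\lambda|^2=|\pi_I(a\overline b)|^2$.

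Finally, differentiate $Q_c=|F_1-c|^2-|F_2|^2+2i\langle F_1-c,F_2\rangle$ with respect to $\alpha$, and substitute $F_2(z)=\beta b$ and $F_1(z)-c=-\beta Ib$. The result is
\[
Q_c'(z)=2i\beta\big(\langle a,b\rangle+i\langle a,Ib\rangle\big).
\]
Since $\pi_I(a\overline b)=\langle a,b\rangle+I\langle a,Ib\rangle$, the last equality in {\it 1} follows.
\end{proof}

\begin{remark}
The description of $df_y$ on $\cc_I$ and on $\cc_I^\perp$ is due to \cite[\S3]{GSS} and is also the starting point in \cite{GP}. The normalization by $b$ makes it triangular, so that sign, rank and determinant are read off together.
\end{remark}

The \emph{singular set} $N_f$ is the zero set of $\det(J_f)$. The \emph{branch set} $B_f$ consists of the points at which $f$ is not a local homeomorphism. The following is \cite[Theorem~6.11]{GP}; for injective functions see also \cite{GSS,Al2}. As in those papers, the idea is to count preimages, and Lemma~\ref{lem:rouche} has already done the counting.

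\begin{theorem}\label{thm:branch}
If $f\in\sr(\OO)$ is injective on an open set $U\subset\OO$, then $N_f\cap U=\emptyset$. Consequently, $N_f=B_f$.
\end{theorem}

\begin{proof}
Let $y\in U\cap\s_z$ and $c:=f(y)$. The point $y$ is isolated in $f^{-1}(c)$. Therefore $c\notin C_f$ by Proposition~\ref{pro:wing}, and $\s_z\cap f^{-1}(c)=\{y\}$ by Lemma~\ref{lem:sphere}. Take $m$, $E$ and $B$ as in Lemma~\ref{lem:rouche}, with $E\cap\rr=\emptyset$ if $z\notin\rr$.

In the non-empty open set $(U\cap f^{-1}(B))\setminus\rr$ choose a point $x$, say $x\in\s_w$, at which the rank of $J_f$ is largest. The rank is constant near $x$, so it equals $4$ by injectivity and the constant rank theorem. By Theorem~\ref{thm:jac}, $w$ and $\overline w$ are simple zeros of $Q_{f(x)}$.

If $\zeta\in E$ is any zero of $Q_{f(x)}$, then $f$ takes the value $f(x)$ at a point of $\s_\zeta$. This point lies in $U$ by (b), so it is $x$, and $\zeta\in\{w,\overline w\}$. Now (a) gives $m\le2$, and $m=1$ if $z\notin\rr$. In both cases Theorem~\ref{thm:jac} shows that $y\notin N_f$.

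It follows that $N_f\subset B_f$. The opposite inclusion is the inverse function theorem.
\end{proof}


\section{The family of wings}\label{sec:wings}

Let $\OO$ be a product domain. Lemma~\ref{lem:sphere} and Proposition~\ref{pro:wing} describe every fiber of a non-constant $f$, and show that its wings correspond bijectively to the points of $C_f$. Moreover, by Lemma~\ref{lem:sphere},
\begin{equation}\label{eq:cap}
C_f=\bigcap_{z\in D}f(\s_z),
\end{equation}
where $f(\s_z)=F_1(z)+\s_\hh F_2(z)$ is a point or a round $2$-sphere centered at $F_1(z)$. If $f$ is slice-constant and non-constant, all these spheres coincide and $W_f=\OO$. The remaining cases of the classification in \cite[Theorem~5.8]{GP} reflect the ways in which round spheres can intersect.

As in \cite{GP}, let $\widetilde\sr_\rr(\OO)$ be the set of the functions $ga+b$, where $a,b\in\hh$, $a\neq0$, and the stem function $G_1+\ui G_2$ of $g\in\sr(\OO)$ has real-valued components $G_1,G_2$. The set $\widetilde\sr_\cc(\OO)$ is defined in the same way, with $G_1,G_2$ taking values in one plane $\cc_J$.

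\begin{theorem}\label{thm:wings}
Let $\OO$ be a product domain and let $f\in\sr(\OO)\setminus\SC(\OO)$. Then $C_f$ has at most two points or is a circle. Furthermore:
\begin{enumerate}
\item If $f\in\widetilde\sr_\rr(\OO)$, then $C_f=\emptyset$.
\item If $C_f$ has at least two points, then it is a circle if and only if $f\in\widetilde\sr_\cc(\OO)$.
\item If $C_f$ is a circle, then $W_f$ is a real analytic submanifold of $\OO$ isomorphic to $D^+\times C_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Cauchy--Riemann equations, $F_1$ is not constant. Fix $z_0\in D$. Each difference $Q_c(z)-Q_c(z_0)$ is real affine in $c$, so $C_f$ is the intersection of $f(\s_{z_0})$ with a possibly empty affine subspace. If $C_f$ were a $2$-sphere, then by \eqref{eq:cap} it would equal every $f(\s_z)$, and the center $F_1(z)$ would be constant. This proves the first assertion.

Replacing $f$ with $(f-b)a^{-1}$ changes $C_f$ by a similarity. So in {\it 1} we may assume that $F_1,F_2$ are real-valued. Then $c\in C_f$ would give $F_1\equiv\re(c)$ by \eqref{eq:cap}, which is impossible.

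To prove {\it 2}, note that for distinct $c,d\in C_f$ the equality $Q_c=Q_d$ means that
\begin{equation}\label{eq:perp}
F_1-\tfrac12(c+d)\ \text{ and }\ F_2\ \text{ are everywhere orthogonal to }c-d .
\end{equation}
Suppose that $C_f$ is a circle with center $b$, parallel to the vector plane $P$. Applying \eqref{eq:perp} to antipodal points, we see that $F_1-b$ and $F_2$ take values in $P^\perp$. For $0\ne a\in P^\perp$, the plane $P^\perp a^{-1}$ contains $1$, so it is some $\cc_J$. Thus $f\in\widetilde\sr_\cc(\OO)$.

For the converse we may assume that $F_1,F_2$ are $\cc_J$-valued. If two distinct points $c,d$ of $C_f$ were in $\cc_J$, the two functions in \eqref{eq:perp} would take values in the line $\rr J(c-d)$. Then $f\in\widetilde\sr_\rr(\OO)$, contrary to {\it 1}. So $C_f$ has a point outside $\cc_J$. Since $Q_c$ depends on $c$ only through $\pi_J(c)$ and $|c|$, the set $C_f$ contains a circle, and hence is one.

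In case {\it 3}, no $f(\s_z)$ is a point, so $F_2$ has no zeros. The real analytic map
\[
D^+\times C_f\to\OO,\qquad (z,c)\mapsto\alpha+(c-F_1(z))F_2(z)^{-1}\beta
\]
has image $W_f$. It is an embedding, because the map $x\mapsto(\re(x)+i|\im(x)|,f(x))$, which is real analytic on $\OO$, is a left inverse of it.
\end{proof}


\end{document}
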